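# Explaining Inequivalence of Vertex-Transitive Graphs in Square-Root Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how symmetry limits the number of rounds of the classical (two-dimensional) Weisfeiler–Leman algorithm, and hence the quantifier depth of distinguishing formulae in three-variable counting logic. On graphs with $n$ vertices and at most $s$ vertex orbits, the worst case is $\Theta(\min\{n,s\sqrt n\})$. In particular, it is $\Theta(\sqrt n)$ on vertex-transitive graphs, where the best previous upper bound was the general one, $O(n)$. The lower bound is attained by uncoloured Cayley graphs of elementary abelian 2-groups. The upper bound extends the smaller-half accounting of partition refinement from blocks of states to matrix algebras. It also shows that the longest chain of association schemes on at most $n$ points has length $\Theta(\sqrt n)$.

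## 1 Introduction

The classical Weisfeiler–Leman algorithm [16] colours the pairs of vertices of a graph and refines this colouring in rounds. It tells two graphs apart exactly when they disagree on a sentence of $\mathsf C^3$, first-order logic with counting quantifiers and three variables [2, 11]. Such a sentence explains why the graphs are not isomorphic. For instance, $\exists x\exists y\,(x\sim y\wedge\exists z\,(x\sim z\wedge z\sim y))$ holds in the disjoint union of two triangles and fails in the hexagon. Up to an additive constant, the least quantifier depth of such a sentence is the number of rounds needed to separate the graphs.

For general $n$-vertex graphs, this number is now understood. Fürer [7] proved a lower bound of $\Omega(n)$. The upper bound was reduced to $O(n^2/\log n)$ by Kiefer and Schweitzer [12], to $O(n\log n)$ by Lichter, Ponomarenko and Schweitzer [14], and recently to $5(n-1)$ by Döring and Neuen [6].

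Fürer's graphs have linearly many vertex orbits. At the other extreme lie vertex-transitive graphs, such as the two above, where all information has to come from the colours of pairs. To our knowledge, neither a sublinear upper bound nor a polynomial lower bound has been known for them.

We settle this question for every number of orbits. With at most $s$ orbits, the worst-case number of rounds is
$$\Theta(\min\{n,\;s\sqrt n\}).$$
So vertex-transitive graphs need $\Theta(\sqrt n)$ rounds, and linearly many rounds become possible exactly when the number of orbits reaches order $\sqrt n$.

Our starting point is the method of Wißmann, Milius and Schröder [17] for bounding distinguishing formulae in transition systems. They attach a formula to every refinement step and charge it to the smaller half of a block that has been split. We attach a matrix to a refinement step and charge it in two ways. If the smaller half of a split colour class is dense, it uses up many pairs of vertices. If it is sparse, it forces a large change in the matrix algebra generated by the colouring. To count changes of the second kind, we prove a smaller-half principle for algebras. For vertex-transitive graphs, the two counts balance at $\sqrt n$.

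**Related Work.** The smaller-half principle goes back to Hopcroft [10] and to Paige and Tarjan [15]. Counting rounds through chains of matrix algebras is due to Lichter et al. [14]. Döring and Neuen [6] refine this method by amortizing the rounds spent on generating an algebra. We use both ideas; the new ingredients are the weighting of algebra steps by size and the trade-off against the density of colour classes. That trade-off is an uncertainty principle in the spirit of Donoho and Stark [5].

For special symmetric graphs, Kluge [13] proves a bound of $O(d(n)\log n)$ rounds on circulants, where $d(n)$ is the number of divisors of $n$. Dona [4] relates the number of rounds on Schreier and Cayley graphs, with arcs coloured by generators, to their diameter.

Our lower bound uses a parity twist in the manner of Cai, Fürer and Immerman [2]. Like Grohe et al. [9], we fold a long gadget onto few vertices, though by different means. The two closure rules that drive the construction also occur in bilinear Bogolyubov theorems [1, 8].

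## 2 Preliminaries

Graphs are finite, simple and undirected, and $\log$ has base 2. We write $I$ for the identity matrix, $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $A_B$ for the 0/1-matrix of a relation $B$. Orthogonality of matrices refers to the trace inner product. The *stable rank* of a matrix $D\ne0$ is
$$\operatorname{sr}(D)=\|D\|_F^2/\|D\|^2,$$
the squared ratio of its Frobenius norm to its operator norm.

### 2.1 Weisfeiler–Leman Refinement

For a graph on $V$, the colour $\chi_0(x,y)$ records whether $x,y$ are equal, adjacent, or neither. Further,
$$\chi_{r+1}(x,y)=\big(\chi_r(x,y),\ \{\!\{(\chi_r(x,z),\chi_r(z,y))\mid z\in V\}\!\}\big).$$
The *iteration number* is the least $T$ such that $\chi_T$ and $\chi_{T+1}$ induce the same partition of $V\times V$. Two graphs are *distinguished in $r$ rounds* if some colour of $\chi_r$ occurs a different number of times in them.

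**Definition 2.1.** A *rainbow* is a partition $P$ of $V\times V$ such that the diagonal is a union of classes and the transpose of each class is a class. We write $\langle P\rangle$ for the complex span of the matrices $A_B$, $B\in P$. A *fibre* is a set $F\subseteq V$ such that $\{(x,x)\mid x\in F\}$ is a class. A rainbow is *coherent* if $\langle P\rangle$ is closed under matrix products.

**Definition 2.2.** A *refinement sequence* of length $T$ consists of rainbows $P_0,\dots,P_T$ such that $P_T$ is coherent and, for all $r<T$, the partition $P_{r+1}$ is strictly finer than $P_r$ and $\langle P_r\rangle\cdot\langle P_r\rangle\subseteq\langle P_{r+1}\rangle$.

This is essentially the notion of multiplicative sequence in [6].

**Example 2.3.** The partitions induced by $\chi_0,\dots,\chi_T$, with $T$ the iteration number, form a refinement sequence. Indeed, the multiset in $\chi_{r+1}(x,y)$ lists the $(x,y)$-entries of all products of two colour matrices. Colours are invariant under automorphisms, so $P_T$ has at most as many fibres as the graph has vertex orbits.

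**Lemma 2.4.** *If $G$ has iteration number $T$ and is not distinguished from $H$ in $T+1$ rounds, then it is never distinguished from $H$.*

### 2.2 Formulae and Terms

**Proposition 2.5** ([2, 11]). *Two pairs of vertices, possibly in different graphs, have the same colour under $\chi_r$ iff they satisfy the same $\mathsf C^3$-formulae of quantifier depth at most $r$. Each colour of $\chi_r$ is defined by one such formula.*

Following [17], we call a sentence a *certificate* of $G$ if it holds in exactly the graphs that are $\mathsf C^3$-equivalent to $G$.

A *term* is an expression built from $I$, $J$ and the adjacency matrix by linear combinations, transposition, matrix products, entrywise products, and entrywise application of fixed functions.

**Lemma 2.6.** *If a term has different entry sums in $G$ and $H$, then $G$ and $H$ are distinguished in some number of rounds.*

## 3 Bounding the Depth of Distinguishing Formulae

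### 3.1 The Smaller Half of a Block

Suppose that a partition of $N$ states is refined repeatedly, and that each split of a block is charged to the states in its smaller half. The block containing a charged state shrinks by a factor of at least two. So each state is charged at most once while landing in a block of size in a given range $[t,2t)$. Summing over all ranges gives the count behind the formula bounds in [17]. We shall keep the ranges separate, and replace blocks with the components of an algebra.

### 3.2 The Smaller Half of an Algebra

By an *algebra* we mean a subalgebra of $\mathbb C^{N\times N}$ that contains $I$ and is closed under conjugate transposition. We use two standard facts (see [3, Chapter III] for the structure theory).

- In a suitable orthonormal basis, an algebra is a direct sum of *components* $\mathbb M_d\otimes I_m$, where $\mathbb M_d$ is the full $d\times d$ matrix algebra. The numbers $dm$ add up to $N$.
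- The orthogonal projection onto an algebra averages the conjugates of a matrix by the unitaries commuting with the algebra. Hence it does not increase the operator norm.

**Definition 3.1.** An *elementary step* enlarges an algebra in one of two ways.

1. A *split* replaces $\mathbb M_d\otimes I_{m'+m''}$, where $m'\le m''$, by $(\mathbb M_d\otimes I_{m'})\oplus(\mathbb M_d\otimes I_{m''})$.
2. A *merge* replaces $(\mathbb M_{d'}\otimes I_m)\oplus(\mathbb M_{d''}\otimes I_m)$, where $d'\le d''$, by $\mathbb M_{d'+d''}\otimes I_m$.

We associate three numbers with a step:

| | size $x$ | ratio $t$ | increase $c$ in dimension |
|---|---|---|---|
| split | $dm'$ | $m'/d$ | $d^2$ |
| merge | $d'm$ | $m/(d'+d'')$ | $2d'd''$ |

In both cases,
$$t\le x\le tc.\tag{1}$$

For diagonal algebras, splits are just splits of blocks, and $x=t$ is the size of the smaller half. Merges are the noncommutative feature. The quantity $m/d$ plays the role of block size for both kinds of step.

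**Lemma 3.2.** *Every inclusion $\mathcal A\subseteq\mathcal A'$ of algebras is a composite of elementary steps. If $0\neq D\in\mathcal A'$ is orthogonal to $\mathcal A$, then the sizes of these steps add up to at least $\operatorname{sr}(D)/8$.*

**Theorem 3.3** (Smaller half for algebras). *Let $\mathcal A_1\subseteq\mathcal A_1'\subseteq\dots\subseteq\mathcal A_p\subseteq\mathcal A_p'$ be algebras of $N\times N$ matrices, and let $K>0$. Suppose that each $\mathcal A_i'$ contains a matrix of stable rank at least $K$ that is orthogonal to $\mathcal A_i$. Put $\Delta=\sum_i(\dim\mathcal A_i'-\dim\mathcal A_i)$. Then for every integer $q\ge0$,*
$$p\le(8q+2)\frac NK+\frac{8\Delta}{2^q}.$$

### 3.3 Witnesses of Refinement

A nonempty relation $B\subseteq F\times F'$ is *regular on $F\times F'$* if its row sums are constant on $F$ and its column sums are constant on $F'$. Its *density* is $|B|/(|F||F'|)$.

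**Lemma 3.4.** *Let $B\subseteq R$ be regular on $F\times F'$, with $|B|\le|R|/2$, and let $\theta$ be the density of $B$. Then the* witness
$$D=A_B-\frac{|B|}{|R|}A_R$$
*has entry sum zero and stable rank at least $1/(8\theta)$.*

This suggests the following count. Splits of density at least $1/K$ can occur about $K$ times for each of the $s^2$ pairs of fibres. Sparser splits have witnesses of stable rank $\Omega(K)$, so they should occur about $n/K$ times. The counts agree at $K=\sqrt n/s$. The next subsection carries this out without losing logarithmic factors.

### 3.4 Counting Rounds

Fix a refinement sequence $P_0,\dots,P_T$ on $n$ vertices such that $P_T$ has $s$ fibres, and put $\beta=s\sqrt n$.

**Definition 3.5.** Put $r_0=0$. Given $r_e$, let $Q_e=P_{r_e}$, and let $\mathcal A_e$ be the algebra generated by $\langle Q_e\rangle$. If $r_e<T$, let $r_{e+1}$ be the least $r>r_e$ with $\mathcal A_e\subseteq\langle P_r\rangle$. This ends with some $r_E=T$.

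For $1\le e\le E$, *epoch* $e$ leads from $Q_{e-1}$ to $Q_e$. Its *length* is $\ell_e=r_e-r_{e-1}$, its *gain* is $j_e=|Q_e|-|Q_{e-1}|$, and its *new classes* are those in $Q_e\setminus Q_{e-1}$. It is *ordinary* if $1<e<E$ and $Q_{e-2},\dots,Q_{e+1}$ have the same fibres. Otherwise it is *exceptional*.

By construction, $\ell_e\le j_e$ and
$$\langle Q_e\rangle\subseteq\mathcal A_e\subseteq\langle Q_{e+1}\rangle\qquad(e<E).\tag{2}$$

**Lemma 3.6.**

1. *Every epoch satisfies $\ell_e\le1+\log j_e$.*
2. *At most $3s$ epochs are exceptional.*
3. *If $e$ is ordinary, then every class of $Q_{e-1}$ and of $Q_e$ is regular on a product of two fibres of $Q_e$.*

**Definition 3.7.** The *level* of an ordinary epoch is the least integer $i\ge0$ such that all its new classes have density at least $s/(2^i\sqrt n)$. Exceptional epochs have level $\infty$. A *peak* is an ordinary epoch of some level $i\ge1$ whose two neighbours have level at most $i$.

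The first estimate below charges pairs of vertices. The second charges the algebra.

**Lemma 3.8.** *The gains of the epochs of level at most $i$ add up to at most $2^{i+2}\beta$.*

**Lemma 3.9.** *There are $O(i\beta/2^i)$ peaks of level $i$.*

**Theorem 3.10.** *A refinement sequence on $n$ vertices whose last partition has $s$ fibres has length $O(s\sqrt n)$.*

**Corollary 3.11.** *A graph with $n$ vertices and at most $s$ vertex orbits has iteration number $O(\min\{n,s\sqrt n\})$, and has a certificate of quantifier depth $O(\min\{n,s\sqrt n\})$.*

The term $n$ in the minimum is the bound $5(n-1)$ of [6].

## 4 Association Schemes

An *association scheme* is a coherent rainbow with one fibre; we do not assume commutativity. A scheme on $n$ points can have $n$ classes. Nevertheless, chains of schemes are much shorter.

**Corollary 4.1.** *The longest strictly refining chain of association schemes on a set of at most $n$ points has length $\Theta(\sqrt n)$. Moreover, every scheme on $n$ points is the coarsest coherent rainbow containing some $O(\sqrt n)$ of its classes.*

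## 5 Worst Case Depth of Certificates

The idea of the lower bound is easiest to see for one orbit. Vertices are pairs $(p,x)$ of bit vectors, each of length about $\frac12\log n$. Say that $(o,u)$ is *known* if the colour of any two vertices $(p,x),(q,y)$ with $p+q=o$ determines the bit $u\cdot(x+y)$. Matrix products derive $(o+o',u)$ from $(o,u)$ and $(o',u)$. Entrywise products derive $(o,u+u')$ from $(o,u)$ and $(o,u')$. There is room to alternate these rules $\Omega(\sqrt n)$ times without creating a shortcut.

Fix $\sigma=1$ or $\sigma\ge8$. Let $\Lambda$ and $\Gamma$ be spaces of bit vectors, where $\Lambda$ has basis $a_1,\dots,a_k$ with $k\geq1$, and $f=|\Gamma|$ satisfies $2^{10}\le f\le\sigma|\Lambda|$.

A *layer* is a pair $(i,p)$ of a *sort* $i\in\{1,\dots,\sigma\}$ and a vector $p\in\Lambda$. Layers $\lambda=(i,p)$ and $\mu=(j,q)$ determine the *slot* $[\lambda,\mu]=(\{i,j\},p+q)$, which is *trivial* if $\lambda=\mu$. Note that $\lambda$ and $[\lambda,\mu]$ determine $\mu$.

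**Definition 5.1.** A *ladder* of length $L$ consists of layers $\lambda_0,\dots,\lambda_{L+1}$ and vectors $u_0,\dots,u_{L-1}\in\Gamma$. We put $u_{-1}=u_L=0$ and $b_t=u_{t-1}+u_t$. Its *rungs* and *chords* are the slots
$$\rho_t=[\lambda_t,\lambda_{t+1}]\quad(0\le t\le L),\qquad\gamma_t=[\lambda_t,\lambda_{t+2}]\quad(0\le t<L).$$
*Triangle* $t$ consists of $\rho_t,\rho_{t+1},\gamma_t$, and it *uses* $u_t$ at the sorts of $\lambda_t,\lambda_{t+1},\lambda_{t+2}$. An *inner* rung $\rho_t$, $0<t<L$, *uses* $b_t$ at the sorts of $\lambda_t,\lambda_{t+1}$. We require:

- **(L1)** The rungs and chords are nontrivial and pairwise distinct.
- **(L2)** If $\sigma>1$, the three layers of each triangle have distinct sorts.
- **(L3)** Used vectors are nonzero, and no vector is used at the same sort by two different triangles or inner rungs.

**Lemma 5.2.** *There is a ladder of length $L=\sigma f/256-2$.*

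Fix such a ladder, put $m=\lfloor L/2\rfloor$, and choose $\tau\in\Gamma$ with $b_m\cdot\tau=1$. Let $\tau[\lambda,\mu]$ be $\tau$ if $[\lambda,\mu]=\rho_m$, and $0$ otherwise.

**Definition 5.3.** For $\varepsilon\in\{0,1\}$, the structure $X_\varepsilon$ has as its universe $V$ all pairs $(\lambda,x)$ of a layer and a vector $x\in\Gamma$. For $v=(\lambda,x)$ and $w=(\mu,y)$, where $\lambda=(i,p)$ and $\mu=(j,q)$, put
$$\delta(v,w)=x+y+\varepsilon\,\tau[\lambda,\mu].$$
There are six symmetric relations:

- $\mathsf{basis}$: $i=j$ and $p+q=a_l$ for some $l$;
- $\mathsf{link}$: $i=j$ and $p+q=a_l+a_{l+1}$ for some $l$;
- $\mathsf{start}$: $i=j$ and $p+q=a_1$;
- $\mathsf{next}$: $|i-j|=1$ and $p=q$;
- $\mathsf{first}$: $v=w$ and $i=1$;
- $\mathsf{tie}$: for some $t$, either $[\lambda,\mu]=\rho_t$ and $b_t\cdot\delta(v,w)=1$, or $[\lambda,\mu]=\gamma_t$ and $u_t\cdot\delta(v,w)=1$.

The first five relations serve to name the slots. The two structures differ only in $\mathsf{tie}$, on the middle rung. We next encode them as plain graphs.

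**Definition 5.4.** Let $c(v,w)\in\{1,\dots,128\}$ record which of equality and the six relations hold for $(v,w)$ in $X_\varepsilon$. Put $Z=\mathbb F_2^7\times\mathbb F_2^7$. For each $c$, fix a $c$-element subset $Z_c$ of the diagonal of $Z$. The graph $G_\varepsilon$ on $V\times\mathbb F_2\times Z$ has

- *inner edges* from $(v,\alpha,z)$ to $(v,\alpha,z')$ if $z,z'$ differ in exactly one of their two components;
- *cross edges* from $(v,\alpha,z)$ to $(w,\alpha+1,z')$ if $z+z'\in Z_{c(v,w)}$.

The group $\Lambda\times\Gamma\times\mathbb F_2\times Z$ acts on $G_\varepsilon$ by translations, with $\sigma$ orbits. For $\sigma=1$ the action is regular, so $G_\varepsilon$ is a Cayley graph.

**Proposition 5.5.** *The graphs $G_0$ and $G_1$ are not distinguished in $m-1$ rounds.*

**Proposition 5.6.** *The graphs $G_0$ and $G_1$ are distinguished in some number of rounds.*

**Theorem 5.7.** *For all sufficiently large $n$ and all $s\ge1$, there are two graphs, each with at most $n$ vertices and at most $s$ vertex orbits, that are $\mathsf C^3$-inequivalent but agree on all sentences up to a quantifier depth in $\Omega(\min\{n,s\sqrt n\})$. Their iteration numbers obey the same lower bound. For $s=1$, they are Cayley graphs of an elementary abelian 2-group.*

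## 6 Conclusions and Further Work

Corollary 3.11 and Theorem 5.7 determine, up to constant factors, the worst-case iteration number and certificate depth for graphs with $n$ vertices and at most $s$ orbits. Both are $\Theta(\min\{n,s\sqrt n\})$. The upper bound applies to all refinement sequences, so it also covers arc-coloured digraphs and the walk refinement of [14].

We have not optimized the constants, and we do not treat Weisfeiler–Leman refinement in higher dimensions. Our Cayley graphs are imprimitive, and it would be interesting to know whether a primitive automorphism group forces a much smaller iteration number.

## A Appendix: Omitted Proofs

### Details for Section 2 (Preliminaries)

**Proof of Lemma 2.4.** In $G$, each colour of $\chi_T$ extends to a unique colour of $\chi_{T+1}$. The same colours occur in $H$, so $\chi_{T+1}$ is the same function of $\chi_T$ in both graphs.

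Suppose that $\chi_r$ is a common function $\psi$ of $\chi_T$. Then $\chi_{r+1}$ arises by applying $\psi$ to all entries of $\chi_{T+1}$, so it is again a common function of $\chi_T$. Since the colour counts of $\chi_T$ agree, so do all later ones. ∎

**Proof of Lemma 2.6.** By induction, for each term there are $r$ and a function $\psi$ such that its $(x,y)$-entry in every graph is $\psi(\chi_r(x,y))$. For transposition, note that $\chi_r(x,y)$ determines $\chi_r(y,x)$. For a matrix product, the entry is determined by the multiset in $\chi_{r+1}(x,y)$. The other operations act entrywise. Equal colour counts therefore give equal entry sums. ∎

### Details for Section 3 (Bounding the Depth of Distinguishing Formulae)

**Proof of Lemma 3.2.** For each component $\mathbb M_d\otimes I_m$ of $\mathcal A'$, decompose $\mathbb C^d$ into orthogonal irreducible $\mathcal A$-modules. Choose orthonormal bases so that $\mathcal A$ acts by identical matrices on isomorphic modules. Let $\mathcal B$ consist of the elements of $\mathcal A'$ that are block diagonal for these decompositions.

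The algebra $\mathcal B$ has one component for each chosen module. It arises from $\mathcal A$ by splits that separate the isomorphic modules. In turn, $\mathcal A'$ arises from $\mathcal B$ by merges within each component of $\mathcal A'$.

Consider one step, of size $x$, and a matrix $X$ in the larger algebra that is orthogonal to the smaller one. We claim that
$$\|X\|_F^2\le2x\|X\|^2.$$

- For a split, orthogonality gives $X=(Y\otimes I_{m'})\oplus(-\frac{m'}{m''}Y\otimes I_{m''})$. Hence $\|X\|_F^2\le2m'\|Y\|_F^2\le2dm'\|X\|^2$.
- For a merge, $X=Y\otimes I_m$, where the two diagonal blocks of $Y$ vanish. Hence $X$ has rank at most $2d'm$.

Now let $\pi_0,\pi_1,\dots$ be the orthogonal projections onto the successive algebras from $\mathcal A$ to $\mathcal A'$. Put $X_k=\pi_kD-\pi_{k-1}D$. These matrices are pairwise orthogonal, add up to $D$, and satisfy $\|X_k\|\le2\|D\|$. Writing $x_k$ for the size of the $k$-th step, the claim yields
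$$\|D\|_F^2=\sum_k\|X_k\|_F^2\le8\|D\|^2\sum_kx_k.\qquad∎$$

**Proof of Theorem 3.3.** Decompose the whole chain into elementary steps. Distribute $N$ tokens so that each component $\mathbb M_d\otimes I_m$ holds $dm$ of them, and give each of these tokens the value $m/d$. A split divides the tokens of a component, and a merge unites those of two components. No value ever increases.

Charge a split to the tokens of the new component $\mathbb M_d\otimes I_{m'}$. Charge a merge to the tokens of the old component $\mathbb M_{d'}\otimes I_m$. A step of size $x$ and ratio $t$ is thus charged to $x$ tokens. Each of them has its value at least halved, and has value $t$ afterwards. Consequently, for every $y>0$,
$$\text{the steps with ratio in }[y,2y)\text{ have total size at most }N.\tag{3}$$

By (1) and (3), at most $N/(2^jK)$ steps have ratio in $[2^jK,2^{j+1}K)$. So at most $2N/K$ of the inclusions $\mathcal A_i\subseteq\mathcal A_i'$ contain a step of ratio at least $K$.

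Consider the steps in the other inclusions $\mathcal A_i\subseteq\mathcal A_i'$. Those with ratio in $[K/2^q,K)$ have total size at most $qN$, by (3). Those with smaller ratio have total size at most $K\Delta/2^q$, by (1). By Lemma 3.2, each inclusion has total size at least $K/8$. So there are at most $8qN/K+8\Delta/2^q$ of these inclusions. ∎

**Proof of Lemma 3.4.** The entry sum is clearly zero, and
$$\|D\|_F^2=|B|\,(1-|B|/|R|)\ge|B|/2.$$
The operator norm of a matrix with nonnegative entries is at most the geometric mean of its largest row sum and its largest column sum. By regularity, both $A_B$ and $\frac{|B|}{|R|}A_R$ therefore have norm at most $|B|/\sqrt{|F||F'|}$. Hence $\|D\|^2\le4|B|^2/(|F||F'|)=4\theta|B|$. ∎

**Proof of Lemma 3.6.**

1. The case $\ell_e=1$ is clear, so let $k=\ell_e-1\ge1$. Let $W_h$ be the span of all products of at most $h$ matrices from $\langle Q_{e-1}\rangle$. The spaces $W_h$ grow strictly until they reach $\mathcal A_{e-1}$. By Definition 2.2, $W_{2^k}\subseteq\langle P_{r_{e-1}+k}\rangle$. Minimality of $r_e$ then gives $W_{2^k}\ne\mathcal A_{e-1}$. Thus
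$$|Q_e|\ge\dim\mathcal A_{e-1}\ge|Q_{e-1}|+2^k.$$

2. The fibres change at most $s-1$ times, and each change makes at most three epochs exceptional. Add the first and the last epoch.

3. For a fibre $F$, let $I_F$ be the corresponding diagonal 0/1-matrix. By (2), $I_FJ$ and $JI_F$ lie in $\langle Q_{e-1}\rangle$. So every class of $Q_{e-1}$, and hence of $Q_e$, lies in a product of two fibres. For $B\in Q_e$, the matrices $A_BA_B^{\mathsf T}$ and $A_B^{\mathsf T}A_B$ lie in $\langle Q_{e+1}\rangle$. Their diagonals, which list the row and column sums of $B$, are therefore constant on fibres. So $B$ is regular. Classes of $Q_{e-1}$ are unions of such classes. ∎

**Proof of Lemma 3.8.** Put $K=2^i\sqrt n/s$. The fibres occurring in the sequence form a laminar family with at most $2s-1$ members.

Fix two of them, $F$ and $F'$. Consider all sets of size at least $|F||F'|/K$ that are contained in $F\times F'$ and are classes of some $Q_e$. Under inclusion, they form a forest with at most $K$ leaves, since the leaves are disjoint. So the sum of $h-1$ over the inner nodes, where $h$ is the number of children, is at most $K$.

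Suppose that an epoch of level at most $i$ splits a class $R$ into $h$ parts. Let $F,F'$ be the current fibres with $R\subseteq F\times F'$. All parts have density at least $1/K$, so $R$ is a node with $h$ children in the forest of $F,F'$. It contributes $h-1$ to the gain. The total gain is therefore at most $4s^2K=2^{i+2}\beta$. ∎

**Proof of Lemma 3.9.** Let $e$ be a peak of level $i$. Choose a new class $B$ of least density, and let $R\in Q_{e-1}$ contain it. Then $B$ is a smallest part of $R$, so $|B|\le|R|/2$. Its density is less than $s/(2^{i-1}\sqrt n)$.

By Lemmas 3.6 and 3.4, the witness $D$ has stable rank at least $K=2^{i-4}\sqrt n/s$. It lies in $\mathcal A_e$. It is supported on $R$ and has entry sum zero, so it is orthogonal to $\langle Q_{e-1}\rangle\supseteq\mathcal A_{e-2}$. Moreover, (2) gives
$$\dim\mathcal A_e-\dim\mathcal A_{e-2}\le j_{e-1}+j_e+j_{e+1}.$$

Restrict attention to the peaks $e$ of level $i$ with a fixed parity. Their inclusions $\mathcal A_{e-2}\subseteq\mathcal A_e$ form a chain as in Theorem 3.3. Each gain occurs at most twice in the above bounds, and belongs to an epoch of level at most $i$. Lemma 3.8 therefore gives $\Delta\le2^{i+3}\beta$.

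Apply Theorem 3.3 with $q=2i$, noting that $n/K=16\beta/2^i$. The number of these peaks is at most
$$(16i+2)\frac{16\beta}{2^i}+\frac{64\beta}{2^i}=O(i\beta/2^i).\qquad∎$$

**Proof of Theorem 3.10.** By Lemma 3.8, the epochs of level $0$ have total length at most $4\beta$.

From any other epoch, move to a neighbour of strictly higher level for as long as possible. This ends at a peak or at an exceptional epoch, to which we *assign* the initial epoch.

Densities are at least $n^{-2}$, so finite levels are $O(\log n)$. Hence $O(\log n)$ epochs are assigned to each exceptional epoch. By Lemma 3.6, every epoch has length $O(\log n)$, and all epochs assigned to exceptional ones have total length $O(s\log^2n)=O(\beta)$.

At most $2i$ epochs are assigned to a peak of level $i$, and all of them have level at most $i$. By Lemma 3.9, the number of epochs assigned to peaks of level $i$ is $O(i^2\beta/2^i)$. Since $\log y\le y$ for all $y>0$, each satisfies
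$$\ell_e\le1+\log j_e\le1+2i+j_e/4^i.$$
By Lemma 3.8, their total length is at most
$$(1+2i)\cdot O(i^2\beta/2^i)+2^{i+2}\beta/4^i=O(i^3\beta/2^i).$$
Summing over $i\ge1$ gives $T=O(\beta)$. ∎

**Proof of Corollary 3.11.** The bound on the iteration number $T$ follows from Example 2.3, Theorem 3.10 and the bound $5(n-1)$ of [6].

By Proposition 2.5, a sentence of depth at most $T+3$ can state the number of vertices and the number of pairs of each colour of $\chi_{T+1}$ that occurs in $G$. By Lemma 2.4 and Proposition 2.5, this sentence is a certificate. ∎

### Details for Section 4 (Association Schemes)

**Proof of Corollary 4.1.** A strictly refining chain of schemes is a refinement sequence with $s=1$, so Theorem 3.10 gives the upper bound.

For the second claim, start with the two-class scheme. Repeatedly add a class of the given scheme that is not yet a class of the current one, and pass to the coarsest coherent refinement. Each result is at most as fine as the given scheme, and so has one fibre. We obtain a strictly refining chain, which has length $O(\sqrt n)$.

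For the lower bound, take an affine plane whose order $q$ is the largest power of two with $q^2\le n$. For $0\le i\le q$, let $B_i$ be the matrix of the equivalence relation given by the $i$-th parallel class. Then $B_i^2=qB_i$, and $B_iB_j=J$ for $i\ne j$. So for each $0\le j\le q$, the matrices $I,J,B_1,\dots,B_j$ span the algebra of a scheme with $j+2$ classes. These schemes form a chain of length $q$. ∎

### Details for Section 5 (Worst Case Depth of Certificates)

**Proof of Lemma 5.2.** Put $h=f/64$, so that $L+2=\sigma h/4$. We choose the layers in order, taking each sort at most $h$ times. Before each choice, fewer than $\sigma/4$ sorts are exhausted.

If $\sigma=1$, all $|\Lambda|\ge f$ layers are candidates. If $\sigma\ge8$, the candidates are the layers whose sort is not exhausted and differs from the sorts of the two preceding layers. There are at least $(3\sigma/4-2)|\Lambda|\ge f/2$ of them.

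At most $4h$ of the existing rungs and chords involve any given sort. So at most $8h+2<f/2$ candidates would form an existing or trivial slot with one of the two preceding layers. Choose any other candidate. The two new slots differ from each other, because the two preceding layers differ. This ensures (L1) and (L2).

Next choose $u_0,u_1,\dots$ in order. At most $5h$ vectors are used at any sort. We require $u_t$ to be nonzero and unused at the sorts of triangle $t$. For $t>0$, we also require $b_t$ to be nonzero and unused at the sorts of $\rho_t$. This excludes at most $25h+2<f$ choices. Finally, $b_t\ne u_t$ for $t>0$, since $u_{t-1}\ne0$. This ensures (L3). ∎

To bound what is known after $r$ rounds, assign to each slot a subspace $U_r$ of $\Gamma$:

- a trivial slot gets $\Gamma$;
- the chord $\gamma_t$ gets $\operatorname{span}\{u_t\}$;
- the rung $\rho_t$ gets $\operatorname{span}\{u_{t-1},u_t\}$ if $t\le r$ or $t\ge L-r$, and $\operatorname{span}\{b_t\}$ otherwise;
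- every other slot gets $\{0\}$.

These spaces grow with $r$.

**Lemma A.1.** *For all layers $\lambda,\mu,\nu$, the space $U=U_r[\lambda,\mu]\cap U_r[\mu,\nu]$ is contained in $U_{r+1}[\lambda,\nu]$. If $r+1<m$, then moreover*
$$u\cdot(\tau[\lambda,\mu]+\tau[\mu,\nu]+\tau[\lambda,\nu])=0\qquad\text{for all }u\in U.$$

*Proof.* If two of the layers coincide, both claims are immediate. So let the layers be distinct, and let $0\ne u\in U$. The slots $[\lambda,\mu]$ and $[\mu,\nu]$ are then distinct and nontrivial.

Each of them belongs to a triangle, or is an inner rung, that uses $u$ at the sort of $\mu$. By (L3), this is the same triangle or rung for both. It cannot be a rung, as the slots are distinct. So they are two slots of some triangle $t$, and $u=u_t$.

The $\Lambda$-components of the three slots of a triangle add up to zero. Together with (L2), this shows that $[\lambda,\nu]$ is the third slot of triangle $t$.

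If this third slot is the chord, its space contains $u_t$. Otherwise it is a rung, and the other rung of the triangle has $u_t$ in its space $U_r$. The index of that other rung is then at most $r$ or at least $L-r$. So the index of the third slot is at most $r+1$ or at least $L-r-1$. This proves the first claim.

In particular, $u_t$ lies in $U_{r+1}$ for all three slots. If $r+1<m$, then $U_{r+1}(\rho_m)=\operatorname{span}\{b_m\}$, which contains neither $u_{m-1}$ nor $u_m$. So $\rho_m$ is not among the three slots, and all three values of $\tau$ vanish. ∎

**Proof of Proposition 5.5.** For $\eta\in\Gamma$, let $\eta|U$ denote the functional $u\mapsto u\cdot\eta$ on $U$. With the notation of Definition 5.3, put
$$\kappa_r(v,w)=\big(i,\ j,\ p+q,\ \delta(v,w)|U_r[\lambda,\mu]\big).$$
The following hold uniformly in $\varepsilon$:

- $\kappa_0$ determines equality and the six relations;
- $\kappa_{r+1}$ determines $\kappa_r$;
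- each value of $\kappa_r$ occurs equally often in $X_0$ and $X_1$, since $\delta$ is uniformly distributed for each pair of layers.

We claim that for $r+1<m$, the multiset
$$\{\!\{(\kappa_r(v,w),\kappa_r(w,v'))\mid w\in V\}\!\}$$
is a function of $\kappa_{r+1}(v,v')$ that does not depend on $\varepsilon$.

Let $v,v'$ lie in layers $\lambda,\nu$, and let $w$ range over one layer $\mu$. Then $\delta(v,w)$ ranges over $\Gamma$, while
$$\delta(v,w)+\delta(w,v')=\delta(v,v')+\varepsilon\,(\tau[\lambda,\mu]+\tau[\mu,\nu]+\tau[\lambda,\nu])=:\eta$$
is fixed. Put $U=U_r[\lambda,\mu]\cap U_r[\mu,\nu]$. The pair consisting of $\delta(v,w)|U_r[\lambda,\mu]$ and $\delta(w,v')|U_r[\mu,\nu]$ is uniformly distributed over all pairs of functionals whose sum on $U$ is $\eta|U$.

By Lemma A.1, $\eta|U=\delta(v,v')|U$, and this is determined by $\kappa_{r+1}(v,v')$. Summing over $\mu$ gives a result that is unchanged when $\lambda$ and $\nu$ are translated by the same element of $\Lambda$. This proves the claim.

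On $G_\varepsilon$, put
$$\hat\kappa_r\big((v,\alpha,z),(w,\alpha',z')\big)=(\kappa_r(v,w),\ \alpha+\alpha',\ z+z').$$
The three listed properties carry over, with $\hat\kappa_0$ determining equality and adjacency. The claim carries over as well, because the added coordinates range over a group. By induction, for all $r\le m-1$, the colouring $\chi_r$ is the same function of $\hat\kappa_r$ in both graphs. Hence the colour counts agree. ∎

**Proof of Proposition 5.6.** We first construct a term over $I$, $J$ and the six relations whose entry sums in $X_0$ and $X_1$ differ. We then transfer it to the graphs.

Let $M(\lambda,\mu,u)$ have the entry $(-1)^{u\cdot(x+y)}$ at $((\lambda',x),(\mu',y))$ whenever $(\lambda',\mu')$ is a translate of $(\lambda,\mu)$ by an element of $\Lambda$. Its other entries are zero. Then
$$\begin{aligned}
M(\lambda,\mu,u)^{\mathsf T}&=M(\mu,\lambda,u),\\
M(\lambda,\mu,u)\,M(\mu,\nu,u)&=f\,M(\lambda,\nu,u),\\
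M(\lambda,\mu,u)\circ M(\lambda,\mu,u')&=M(\lambda,\mu,u+u').
\end{aligned}\tag{4}$$

*Naming the slots.* Put $N_o=\sum_iM((i,0),(i,o),0)$, and let $I_i$ be the diagonal 0/1-matrix of sort $i$. We have $N_{a_1}=\mathsf{start}$ and $I_1=\mathsf{first}$. Omitting summands whose index is out of range,
$$(N_{a_l}\,\mathsf{link})\circ\mathsf{basis}=f(N_{a_{l-1}}+N_{a_{l+1}}),\qquad I\circ(\mathsf{next}\;I_i\;\mathsf{next})=f(I_{i-1}+I_{i+1}).$$
So all $N_{a_l}$ and all $I_i$ are given by terms. Since $N_oN_{o'}=fN_{o+o'}$, so are all $N_o$. Up to a scalar, every $M(\lambda,\mu,0)$ is a product of matrices $I_iN_o$ and $I_i\,\mathsf{next}\,I_{i\pm1}$. None of these terms depends on $\varepsilon$.

*Climbing the ladder.* Put $W(\lambda,\mu)=M(\lambda,\mu,0)\circ(J-2\,\mathsf{tie})$. Then
$$W(\lambda_t,\lambda_{t+2})=M(\lambda_t,\lambda_{t+2},u_t),\qquad W(\lambda_t,\lambda_{t+1})=\pm M(\lambda_t,\lambda_{t+1},b_t),$$
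where the sign is negative exactly when $\varepsilon=1$ and $t=m$. Define
$$Y_0=W(\lambda_0,\lambda_1),\qquad Y_{t+1}=f^{-1}\big(Y_t^{\mathsf T}\,W(\lambda_t,\lambda_{t+2})\big)\circ W(\lambda_{t+1},\lambda_{t+2}).$$
By (4) and induction, $Y_t=\pm M(\lambda_t,\lambda_{t+1},u_t)$, where the sign is negative exactly when $\varepsilon=1$ and $t\ge m$. Since $u_L=0$, the entry sum of $Y_L$ is positive in $X_0$ and negative in $X_1$.

*Passing to the graphs.* Every inner edge of $G_\varepsilon$ lies in a triangle of the graph. No cross edge does. Indeed, such a triangle would consist of two cross edges and an inner edge between some $(v,\alpha,z)$ and $(v,\alpha,z')$. Then $z+z'\in Z_c+Z_c$ for some $c$, so $z+z'$ would lie in the diagonal of $Z$. This is impossible for an inner edge.

Thus the matrices of inner edges and of cross edges are given by terms. So is the 0/1-matrix $Q$ that relates vertices with the same $(v,\alpha)$, as these are the vertices at inner distance at most two.

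Let $C$ be the product of the cross-edge matrix and $Q$. Its entry at $((v,\alpha,z),(w,\alpha',z'))$ is $c(v,w)$ if $\alpha\ne\alpha'$, and $0$ otherwise. Since $c(v,w)$ records equality, an entrywise function of $C$ yields the 0/1-matrix $S$ of the condition "$v=w$ and $\alpha\ne\alpha'$". The matrix $C+CS/|Z|$ then has the entry $c(v,w)$ at every pair above $(v,w)$.

Consequently, $R\otimes J$ is given by a term whenever $R$ is $I$, $J$ or one of the six relations. The map $R\mapsto R\otimes J$ preserves linear combinations, transposition and entrywise products, and it preserves matrix products up to the factor $2|Z|$. So $Y_L\otimes J$ is given by a term, the same for both graphs. Its entry sums differ, and Lemma 2.6 applies. ∎

**Proof of Theorem 5.7.** Put $n'=\sqrt{n/2^{15}}$. Choose $\sigma=1$ if $s<8$, and $\sigma=\min\{s,\lfloor n'/2\rfloor\}$ otherwise. Let $|\Lambda|$ be the largest power of two with $\sigma|\Lambda|\le n'$, and let $f$ be the largest power of two with $f\le\sigma|\Lambda|$. Then $f>n'/4$, and for large $n$ the standing assumptions of Section 5 hold.

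The graphs $G_0$ and $G_1$ have $2^{15}\sigma|\Lambda|f\le n$ vertices and at most $\sigma\le s$ orbits. By Lemma 5.2,
$$m=\Omega(\sigma f)=\Omega(\min\{n,s\sqrt n\}).$$
By Propositions 2.5, 5.5 and 5.6, the graphs are $\mathsf C^3$-inequivalent but agree on all sentences of depth at most $m-1$. By Lemma 2.4, both have iteration number at least $m-1$. ∎
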